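# Polymatroid Prophet Inequalities with Linear Correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A gambler is shown the values of $n$ elements in turn and must commit to a feasible selection as they arrive, while a prophet selects with all values in view. Suppose that the values are $X=AY$, where $A$ is a known non-negative matrix and $Y$ is a vector of independent non-negative features that the gambler never sees.

Immorlica, Singla, and Waggoner (2020) proved that for selecting one element the optimal competitive ratio is $\Theta(\min\{s_{\rm row},s_{\rm col}\})$, where $s_{\rm row}$ and $s_{\rm col}$ bound the number of non-zero entries in a row and in a column of $A$. They also treated cardinality constraints.

We prove that the ratio $O(\min\{s_{\rm row},s_{\rm col}\})$ is attainable under every matroid and every polymatroid constraint. This is optimal up to a constant factor. In particular, a constant ratio is attainable when each value consists of a private term and a bounded number of common factors.

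## 1 Introduction

A prophet inequality bounds what a decision maker loses by acting on random values as they appear. Under independence, such bounds are known for many feasibility constraints. In applications, however, values often share causes, such as the quality of the good for sale or the state of the market. Much less is known about combinatorial constraints in that case.

For independent values, Krengel and Sucheston [16] showed that a gambler who selects one element can secure half of the prophet's expected value. Kleinberg and Weinberg [15] obtained the same fraction for matroids, and Dütting and Kleinberg [10] for polymatroids. Under arbitrary correlations the loss can be linear in the number of elements, even for a single selection [13].

Immorlica, Singla, and Waggoner [14] studied a model that interpolates between these extremes. The values are $X=AY$, where $A$ is a non-negative matrix and the unobserved *features* $Y_1,\dots,Y_m$ are independent and non-negative. Suppose that every row of $A$ has at most $s_{\rm row}$ non-zero entries and every column at most $s_{\rm col}$. They gave a stopping rule $\tau$ with

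$$\mathbb E[X_\tau]\ \ge\ \frac{1}{O(\min\{s_{\rm row},s_{\rm col}\})}\cdot\mathbb E\big[\max_i X_i\big],$$

and showed that this order is optimal. Their results for multiple selections concern uniform matroids.

To our knowledge, it has remained open whether general matroids admit any guarantee that depends only on $s_{\rm row}$. The single-choice rule can be applied part by part to a partition matroid, but general matroids cannot be reduced to partition matroids at constant loss [1, 8]. Nor do single-choice results for correlated values always extend. Pairwise independence gives a constant ratio for one selection [5] but not for general matroids [8].

**Our Contribution.** We determine the optimal ratio for matroids and polymatroids up to a constant factor. For every polymatroid $P_f$ and every fixed arrival order, a randomized online algorithm chooses $z\in P_f$ such that

$$\mathbb E[X\cdot z]\ \ge\ \frac{1}{\min\{4\cdot10^5\,s_{\rm row},\ 2e\,s_{\rm col}\}}\cdot\mathbb E\Big[\max_{y\in P_f}X\cdot y\Big].$$

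The lower bound of [14] shows that the dependence on the sparsity cannot be improved. The result also holds when each value is a weighted maximum, or any other monotone norm, of its features. We have not optimized the constants, and we make no claim about running time.

Our starting point is the idea behind the polymatroid inequality of [10]. Elements that share one random weight can be treated as a *block*, whose prices are determined before that weight is used. This idea, together with the subsampling of [14], quickly gives the bound for sparse columns.

Sparse rows are the main difficulty. We would like each column of $A$ to be a block whose shared weight is $Y_j$. But the blocks of [10] are disjoint, arrive contiguously, and reveal their weights. Columns overlap, arrive interleaved, and may never reveal $Y_j$.

We therefore create the blocks during the run. Each of a random set of features watches only those elements that the other features in the set cannot affect. It raises an alarm when its posterior probability of being responsible for a large value reaches $1/(8s_{\rm row})$. It then reserves elements from the rest of its column in a single step. We bound the cost of both false alarms and missed features using one quantity, the overlap between two independent draws of $X$. When this overlap is large, a separate algorithm performs well under arbitrary correlations.

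**Related Work.** The linear correlations model is due to Bateni et al. [3] and generalizes the common base value model of Chawla et al. [6]. Prophet inequalities have also been studied under negative dependence [19] and for Markov random fields [4, 18]. Correa et al. [7] give further results on correlated values and a recent account of the area.

Several of our tools come from earlier work. The price function and the comparison with an independent sample are those of Kleinberg and Weinberg [15]. Pricing whole bundles by this function appears in the balanced-price framework of Dütting et al. [9]. The proof of Proposition 1 uses the subsampling and augmentation arguments of [14]. Separating large feature values from small ones follows the core–tail decomposition of Li and Yao [17], and one step of Lemma 6 is the standard correlation gap argument (see [2]). Stopping when a posterior probability crosses a threshold is classical in sequential detection [20].

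## 2 Preliminaries

**Online Selection with Linear Correlations.** The ground set is $U=[n]$. The features $Y_1,\dots,Y_m$ are independent and non-negative, with finite means. Element $i$ has value

$$X_i=F_i(Y),\qquad F_i(y)=\max_{b\in K_i}b\cdot y,$$

where $K_i\subseteq\mathbb R^m_+$ is non-empty and compact. Let $A$ be the matrix with entries $a_{ij}=\max_{b\in K_i}b_j$, and let $a_j$ be its $j$-th column. When every $K_i$ is a single point, this is the linear model $X=AY$.

Element $i$ *uses* feature $j$ if $a_{ij}>0$. The value $X_i$ depends only on the features that $i$ uses, and $X_i\ge a_{ij}Y_j$ for every $j$. Each element uses at most $s_{\rm row}\ge1$ features, and each feature is used by at most $s_{\rm col}\ge1$ elements.

The algorithm knows the functions $F_i$, the distributions of the features, and the constraint. It observes the values one at a time and decides irrevocably how much of each element to take. As in [14], the order is fixed before the features are drawn, and we number the elements accordingly. Our algorithms need not know the order in advance.

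We write $\mathrm{OPT}$ for the expected offline optimum. An algorithm is *$c$-competitive* if its expected value is at least $\mathrm{OPT}/c$.

**Matroids.** Let $(U,\mathcal I)$ be a matroid with rank function $r$. For $w\in\mathbb R^U_+$ write $[w>\theta]=\{i:w_i>\theta\}$. By the optimality of the greedy algorithm [11],

$$\operatorname{opt}(w):=\max_{I\in\mathcal I}\sum_{i\in I}w_i=\int_0^\infty r([w>\theta])\,d\theta .$$

The *local connectivity* of two sets is $\sqcap(S,S')=r(S)+r(S')-r(S\cup S')$. It depends only on their spans, and it satisfies

$$\sqcap(S+i,S')-\sqcap(S,S')=\mathbf 1\big[i\in\operatorname{span}(S\cup S')\setminus\operatorname{span}(S)\big].\tag{1}$$

Hence $\sqcap$ is non-decreasing in both arguments, and $\sqcap(S\cup Q,S')\le\sqcap(S,S')+r(Q)$.

**Polymatroids.** A monotone submodular function $f:2^U\to\mathbb R_+$ with $f(\emptyset)=0$ defines the polymatroid

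$$P_f=\Big\{z\in\mathbb R_+^U:\ \sum_{i\in S}z_i\le f(S)\text{ for all }S\subseteq U\Big\}.$$

For $w\ge0$ we have $\max_{z\in P_f}w\cdot z=\int_0^\infty f([w>\theta])\,d\theta$. If $f$ is integer-valued, an integer point attains the maximum [11].

**Notation.** We write $w(S)=\sum_{i\in S}w_i$, and $\mathbf 1_S$ for the indicator vector of $S$. The symbols $\vee$ and $\wedge$ denote coordinatewise maximum and minimum. For $y\in\mathbb R^m_+$, the vector $y_{-j}$ is $y$ with coordinate $j$ set to zero. We put $M(y)=\bigvee_j y_ja_j$, so that $M(y)\le F(y)=(F_1(y),\dots,F_n(y))$.

## 3 Algorithm for Linearly Correlated Values

We first describe how blocks are priced. We then state the matroid algorithm for sparse rows and derive the polymatroid inequality from its guarantee. The proof of that guarantee is in Section 3.4.

### 3.1 Pricing Blocks

Fix a matroid. For $w,v\in\mathbb R^U_+$ and $B\subseteq U$, define

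$$\begin{aligned}
\operatorname{ov}(w,v)&=\int_0^\infty\sqcap([w>\theta],[v>\theta])\,d\theta=\operatorname{opt}(w)+\operatorname{opt}(v)-\operatorname{opt}(w\vee v),\\
\operatorname{gain}(w\mid v)&=\operatorname{opt}(w\vee v)-\operatorname{opt}(v)=\operatorname{opt}(w)-\operatorname{ov}(w,v),\\
\operatorname{loss}(B,w)&=\int_0^\infty\sqcap(B,[w>\theta])\,d\theta .
\end{aligned}$$

All three are non-negative. The *overlap* $\operatorname{ov}$ and the loss are non-decreasing in both arguments. The gain is non-decreasing in $w$ and non-increasing in $v$.

**Lemma 1.** *Let $v,w^1,\dots,w^k\in\mathbb R_+^U$ and $w=\bigvee_jw^j$.*

- *(a) $\operatorname{ov}(w,v)\ge\operatorname{opt}(w\wedge v)$.*
- *(b) $\operatorname{gain}(w\mid v)\le\sum_j\operatorname{gain}(w^j\mid v)$.*
- *(c) $\sum_j\operatorname{gain}\big(w^j\mid\bigvee_{\ell\ne j}w^\ell\big)\le\operatorname{opt}(w)$.*
- *(d) For each $B\in\mathcal I$ there is a set $R\subseteq[w>0]\setminus B$ with $B\cup R\in\mathcal I$ and $w(R)=\operatorname{opt}(w)-\operatorname{loss}(B,w)$.*

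*Proof.* Part (a) follows from monotonicity and the identity $\operatorname{ov}(u,u)=\operatorname{opt}(u)$.

Telescoping gives $\operatorname{gain}(w\mid v)=\sum_j\operatorname{gain}(w^j\mid v\vee\bigvee_{\ell<j}w^\ell)$. Since the gain is non-increasing in its second argument, this yields (b). With $v=0$ it yields (c).

For (d), contract $B$. The set $[w>\theta]\setminus B$ has rank $r([w>\theta])-\sqcap(B,[w>\theta])$ in the contraction. Take a maximum-weight independent set of the contraction and remove its elements of weight zero. ∎

**Definition 1.** Let $G$ be a non-negative random vector with finite mean, and let $\alpha>0$. The *price function* of $G$ is $p(B)=\mathbb E[\operatorname{loss}(B,G)]$, and $p(S\mid B)=p(B\cup S)-p(B)$. The *surplus* of $w\in\mathbb R_+^U$ at $B\in\mathcal I$ is

$$\phi(w,B)=\max\big\{w(S)-\alpha\,p(S\mid B)\ :\ S\subseteq[w>0]\setminus B,\ B\cup S\in\mathcal I\big\}.$$

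The maximizer, with ties broken by a fixed rule, is the set *demanded* by $w$ at $B$.

Note that $p(\emptyset)=0$ and $p(U)=\mathbb E[\operatorname{opt}(G)]$. The surplus is non-negative and non-decreasing in $w$, and $\phi(0,B)=0$.

For us a *block* is a vector $c\in\mathbb R_+^U$. Given a scalar weight $y$, it values the elements according to $yc$. In the setting of [10], $c$ is the indicator of a set of interchangeable elements and $\alpha=1/2$. The successive increments of $\alpha\,p(\cdot\mid B)$ are then the surrogate thresholds of that paper. Part (b) of the next lemma shows that a block can be served knowing only an upper bound on its weight.

**Lemma 2.** *Let $B\subseteq B'$ be independent sets.*

- *(a) $\phi(w,B)\ge\phi(w,B')$ for every $w$.*
- *(b) If $S$ is demanded by $\hat yc$ at $B$ and $0\le y\le\hat y$, then $y\,c(S)\ge\phi(yc,B)$.*
- *(c) If $w=\bigvee_jw^j$, then $\sum_j\phi(w^j,B)\ge\operatorname{opt}(w)-\operatorname{loss}(B,w)-\alpha\,(p(U)-p(B))$.*

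*Proof.* Suppose that $S$ is disjoint from $B'$ and $B'\cup S\in\mathcal I$. Add the elements of $S$ one at a time to $B$ and to $B'$. In both cases the added element $i$ lies outside the span of the current set $C$. By (1), the increase in $\sqcap(C,[G>\theta])$ is therefore the indicator of $i\in\operatorname{span}(C\cup[G>\theta])$, which is monotone in $C$. Thus

$$0\le p(S\mid B)\le p(S\mid B').\tag{2}$$

Every set allowed at $B'$ is allowed at $B$, so (a) follows.

Part (b) is trivial for $y=0$. Otherwise let $\lambda=y/\hat y\le1$, and let $S_0$ be demanded by $yc$ at $B$. Then

$$y\,c(S)\ge\lambda\,\phi(\hat yc,B)\ge\lambda\big(\hat y\,c(S_0)-\alpha\,p(S_0\mid B)\big)\ge\phi(yc,B).$$

For (c), take $R$ from Lemma 1(d) and partition it into sets $R_j$ such that $w^j=w$ on $R_j$. Each $R_j$ is allowed in the definition of $\phi(w^j,B)$. By (2) and telescoping,

$$\sum_jp(R_j\mid B)\le p(R\mid B)\le p(U)-p(B).$$

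Since $\sum_jw^j(R_j)=w(R)$, the claim follows. ∎

### 3.2 Prophet Inequality for Matroids and Sparse Rows

Write $s=s_{\rm row}$ and set

$$q=\frac1{8s},\qquad\alpha=\frac18,\qquad\varepsilon=\frac1{264},\qquad\beta=\frac1{592}.$$

The *high part* of feature $j$ is $H_j=Y_j\cdot\mathbf 1[Y_j>\mathbb E[Y_j]/q]$. By Markov's inequality, $\Pr[H_j>0]\le q$. Feature $j$ *dominates* element $i$ if $a_{ij}H_j>X_i/2$.

**Definition 2.** For $T\subseteq[m]$, let $V_T$ be the set of elements that use no feature of $T$. Let $\mathcal F^T_i$ be the $\sigma$-algebra generated by the values $X_k$ with $k\in V_T$ and $k\le i$. For $j\notin T$, the *alarm time* of $j$ is

$$\tau_j^T=\min\big\{i\in V_T:\ a_{ij}>0\ \text{ and }\ \Pr[\,j\text{ dominates }i\mid\mathcal F_i^T\,]\ge q\big\},$$

where $\min\emptyset=\infty$. The block $c_j^T$ is the column $a_j$ with all entries $i<\tau_j^T$ set to zero.

We fix a Borel version of each conditional probability, so that $\tau^T_j$ and $c_j^T$ are deterministic functions of $(Y_k)_{k\notin T}$. Whether $\tau_j^T=i$ can be decided from the values observed up to time $i$.

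Our algorithm runs one of the following three procedures, chosen at random.

**Fixed Set.** Accept an independent set of maximum expected value. This earns $\mu:=\operatorname{opt}(\mathbb E[X])$ in expectation.

**Sample.** Draw an independent copy $X'$ of $X$. Let $B$ be the set accepted so far, and accept $i$ if and only if $i\notin\operatorname{span}\big(B\cup[\beta X'>X_i]\big)$.

**Reserve.**

1. Put each feature into a set $T$ independently with probability $q$. Draw independent coins $\xi_j\in\{0,1\}$ with mean $\varepsilon$. Call $j$ *active* if $j\in T$ and $\xi_j=1$.
2. Given $T$, let $H'$ be a random vector with independent coordinates, distributed as follows. For $j\notin T$, $H'_j=0$. For $j\in T$,
$$\Pr[H'_j\in E\mid T]=\Pr[H_j\in E]/q\quad\text{for all Borel }E\subseteq(0,\infty),\tag{3}$$
and the remaining mass is at zero. Let $G=M(H')$, and use the price function $p_T(B)=\mathbb E[\operatorname{loss}(B,G)\mid T]$.
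3. Start with $B=\emptyset$. When $i$ arrives, check whether $\tau_j^{T-j}=i$ for some active feature $j$. If so, set $\hat Y_j=X_i/a_{ij}$, and add to $B$ the set $S_j$ demanded by $\hat Y_jc_j^{T-j}$ at $B$. Then accept $i$ if and only if $i\in B$.

If $j\in T$ and $\tau_j^{T-j}=i$, then $j$ is the only feature of $T$ that $i$ uses. So at most one feature acts in each step, and each feature acts at most once. The set $B$ remains independent. Only the current element and later ones are added to it, so the final set $B$ is exactly the accepted set.

The vector $H'$ enters the algorithm only through its distribution. In the analysis we take $(T,H')$, $\xi$, and $Y$ to be mutually independent. The pairs $(\mathbf 1[j\in T],H'_j)$ are independent across $j$, and by (3) the unconditional law of $H'$ is that of $H$.

**Theorem 1.** *For every matroid, a mixture of the three procedures, with probabilities depending only on $s_{\rm row}$, is $(4\cdot10^5\,s_{\rm row})$-competitive.*

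We postpone the proof to Section 3.4 and first turn to polymatroids.

### 3.3 A Prophet Inequality for Polymatroids

We use the following reduction [10, Lemma 1]; the construction goes back to Helgason [12]. Let $f$ be an integer-valued polymatroid function with values at most $N$, and let $C_i=\{i\}\times[N]$. The sets $S\subseteq U\times[N]$ with $(|S\cap C_i|)_{i\in U}\in P_f$ are the independent sets of a matroid $\mathcal M_f$.

Copying rows of $A$ preserves row sparsity but not column sparsity. We therefore state the bound for sparse columns directly for blocks. Its proof is in Appendix A.

**Proposition 1.** *Let the ground set of a matroid be partitioned into $C_1,\dots,C_n$. Suppose that all elements of $C_i$ arrive together at time $i$ and have value $X_i$. If each feature is used by at most $s_{\rm col}$ of the values $X_1,\dots,X_n$, then there is a $(2e\,s_{\rm col})$-competitive algorithm.*

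**Theorem 2.** *For every polymatroid $P_f$ there is a randomized online algorithm with competitive ratio at most*

$$\min\{4\cdot10^5\,s_{\rm row},\ 2e\,s_{\rm col}\}.$$

*Proof.* Suppose first that $f$ is integer-valued. When $i$ arrives, present the elements of $C_i$, each with value $X_i$, to an algorithm for $\mathcal M_f$. Let $z_i$ be the number that it accepts. Then $z\in P_f$, and $X\cdot z$ equals the value of the accepted set. The two offline optima agree, because $P_f$ has an optimal integer point. Each copy of $i$ uses the same features as $i$, so Theorem 1 and Proposition 1 give the two bounds.

Now let $f$ be real-valued. The polymatroid functions on $U$ form a rational polyhedral cone. Hence $f=\sum_k\lambda_kf_k$ for finitely many $\lambda_k\ge0$ and integer-valued polymatroid functions $f_k$. Run the algorithm for every $f_k$ on the same input, obtaining $z^k\in P_{f_k}$, and output $\sum_k\lambda_kz^k\in P_f$. The offline optimum $\int_0^\infty f([X>\theta])\,d\theta$ is linear in $f$, so the ratio is preserved. ∎

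By [14], no algorithm guarantees a ratio better than $\Omega(\min\{s_{\rm row},s_{\rm col}\})$, even for linear values and a matroid of rank one. Theorem 2 is therefore tight up to a constant factor.

### 3.4 Proof of the Prophet Inequality for Sparse Rows

Let $\mathrm{SAM}$ and $\mathrm{RES}$ be the expected values of Sample and Reserve. Let $X'$ be an independent copy of $X$, and define

$$\Delta=\mathbb E[\operatorname{ov}(X,X')].$$

We first show that Sample does well when $\Delta$ is large. This step makes no assumption on the correlations.

**Proposition 2.** $\Delta\le\mathrm{SAM}/\beta+\beta\,\mathrm{OPT}$.

*Proof.* Let $B$ be the final set of Sample. Fix $\theta>0$, and put $S=[X'>\theta]$ and $Q=[X'>\theta/\beta]$. An element with $X_i>\theta$ is either accepted or spanned by $B\cup Q$. Therefore

$$\sqcap([X>\theta],S)\le\sqcap(B\cup Q,S)\le\sqcap(B,S)+r(Q).$$

By (1), $\sqcap(B,S)$ counts the accepted elements that are spanned by $S$ together with the elements accepted earlier. If $X_i\le\beta\theta$, then $S\subseteq[\beta X'>X_i]$, so an accepted element of this value is not counted. Hence $\sqcap(B,S)\le|B\cap[X>\beta\theta]|$.

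Integrating over $\theta$ gives $\operatorname{ov}(X,X')\le X(B)/\beta+\beta\operatorname{opt}(X')$. Now take expectations. ∎

The rest of the section shows that Reserve does well when $\mu$ and $\Delta$ are small. In this case most of the optimum comes from dominated elements. Let $X^\circ_i=X_i$ if no feature dominates $i$, and $X_i^\circ=0$ otherwise.

**Lemma 3.** $\mathbb E[\operatorname{opt}(X^\circ)]\le2\mu/q+8\Delta$.

*Proof.* Fix $Y$. For each $i$ choose $b^i\in K_i$ with $X_i=b^i\cdot Y$. Put

$$h_{ij}=b^i_jH_j,\qquad d_i=\sum_jh_{ij}-\max_jh_{ij}.$$

Since $Y-H\le\mathbb E[Y]/q$ and $F_i$ is convex, we have $b^i\cdot(Y-H)\le F_i(\mathbb E[Y])/q\le\mathbb E[X_i]/q$. If no feature dominates $i$, then $\max_jh_{ij}\le X_i/2$, and so $X_i\le\mathbb E[X_i]/q+d_i+X_i/2$. It follows that

$$\operatorname{opt}(X^\circ)\le2\mu/q+2\operatorname{opt}(d).\tag{4}$$

Let $Q$ be a uniformly random subset of $[m]$, and let

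$$D_i=\min\Big\{\sum_{j\in Q}h_{ij},\ \sum_{j\notin Q}h_{ij}\Big\}.$$

For fixed $i$, sort the numbers $h_{ij}$ in decreasing order and group them into consecutive pairs, appending a zero if necessary. The smaller members of the pairs sum to at least $d_i/2$. Each pair is separated by $Q$ with probability $1/2$, in which case it contributes at least its smaller member to both sums. Thus $\mathbb E_Q[D_i]\ge d_i/4$, and by convexity $\operatorname{opt}(d)\le4\,\mathbb E_Q[\operatorname{opt}(D)]$.

Let $Y'$ be an independent copy of $Y$. Let $Y^1$ agree with $Y$ on $Q$ and with $Y'$ elsewhere, and let $Y^2$ agree with $Y'$ on $Q$ and with $Y$ elsewhere. Then $D\le F(Y^1)\wedge F(Y^2)$, so Lemma 1(a) gives $\operatorname{opt}(D)\le\operatorname{ov}(F(Y^1),F(Y^2))$.

Finally, average over $Y$ and $Y'$. For each fixed $Q$, the vectors $Y^1$ and $Y^2$ are independent copies of $Y$, so this overlap has expectation $\Delta$. Substituting into (4) proves the lemma. ∎

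Next we show that alarms come early enough to capture a constant fraction of the optimum. For $j\notin T$ and $y\ge0$, let $w_j^T(y)$ be $y$ times the block $c_j^T$ obtained when $Y_j$ is replaced by $y$. The function $w_j^T(\cdot)$ is determined by $T$ and $Y_{-j}$, and $w_j^T(y)\le ya_j$. Since $H_j\in\{0,Y_j\}$, we have $w_j^T(H_j)=H_jc_j^T$.

For the random set $T$ of Reserve, define

$$W=\bigvee_{j\notin T}w_j^T(H_j),\qquad W'=\bigvee_{j\in T}w_j^{T-j}(H'_j).$$

Then $W\le X$ and $W'\le G$. The analysis of Reserve will need $W'$. We start with $W$, because all of its alarms refer to the same observations.

**Lemma 4.** $\mathbb E[\operatorname{opt}(W)]\ge\frac38\mathrm{OPT}-\mu/q-4\Delta$.

*Proof.* Fix $T$ and $\theta>0$. Let $I$ be the basis of $V_T\cap[X>\theta]$ built greedily in order of arrival. The event $\{i\in I\}$ belongs to $\mathcal F_i^T$.

Call $i\in V_T$ *missed* if it is dominated by a feature $j$ with $\tau_j^T>i$. Only the at most $s$ features used by $i$ can dominate it, and none of them lies in $T$. For each such $j$, the event $\{\tau_j^T>i\}$ belongs to $\mathcal F^T_i$, and on this event $\Pr[j\text{ dominates }i\mid\mathcal F_i^T]<q$. Hence

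$$\Pr[i\in I\text{ and }i\text{ is missed}]\le sq\Pr[i\in I]=\tfrac18\Pr[i\in I].$$

If $i\in I$ is dominated by $j$ and is not missed, then $W_i\ge a_{ij}H_j>\theta/2$. The undominated elements of $I$ form an independent subset of $[X^\circ>\theta]$. Therefore

$$\mathbb E\big[r([W>\theta/2])\big]\ge\tfrac78\,\mathbb E\big[r(V_T\cap[X>\theta])\big]-\mathbb E\big[r([X^\circ>\theta])\big].$$

Now average over $T$, which is independent of $X$. Each element lies in $V_T$ with probability at least $1-sq=7/8$. Applying this to a basis of $[X>\theta]$ gives $\mathbb E[r(V_T\cap[X>\theta])]\ge\frac78\mathbb E[r([X>\theta])]$. Integrating over $\theta$, we obtain

$$2\,\mathbb E[\operatorname{opt}(W)]\ge\tfrac{49}{64}\mathrm{OPT}-\mathbb E[\operatorname{opt}(X^\circ)],$$

and Lemma 3 completes the proof. ∎

**Lemma 5.** $\mathbb E[\operatorname{opt}(W')]\ge\mathbb E[\operatorname{opt}(W)]-\Delta$.

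*Proof.* Let $G^{-j}=M(H'_{-j})$. By Lemma 1(c) and the monotonicity of the gain,

$$\operatorname{opt}(W')\ge\sum_{j=1}^m\operatorname{gain}\big(w_j^{T-j}(H'_j)\mid G^{-j}\big),$$

where the terms with $j\notin T$ vanish.

The variables $H'_j$ and $H_j$ have the same law, and each is independent of $(T-j,\,H'_{-j},\,Y_{-j})$. So replacing $H'_j$ by $H_j$ in the $j$-th term does not change its expectation. After this replacement, discard the terms with $j\in T$, which are non-negative. In the remaining terms $T-j=T$ and $G^{-j}=G$. By Lemma 1(b),

$$\begin{aligned}
\mathbb E[\operatorname{opt}(W')]&\ge\mathbb E\Big[\sum_{j\notin T}\operatorname{gain}\big(w_j^T(H_j)\mid G\big)\Big]\\
&\ge\mathbb E[\operatorname{gain}(W\mid G)]=\mathbb E[\operatorname{opt}(W)]-\mathbb E[\operatorname{ov}(W,G)].
\end{aligned}$$

The vector $G$ is independent of $X$ and has the law of $M(H)$, which is at most $X$. Since $W\le X$, we get $\mathbb E[\operatorname{ov}(W,G)]\le\mathbb E[\operatorname{ov}(X,G)]\le\Delta$. ∎

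An alarm may be false, and the elements it reserves may then be worth little. The next lemma bounds the total price of all reservations. From here on, $B$ denotes the final set of Reserve, and $S_j=\emptyset$ if $j$ never acts.

**Lemma 6.** $\mathbb E[p_T(B)]\le32\,(\varepsilon\,\mathrm{OPT}+\Delta)$.

*Proof.* Let $Z_j=\hat Y_j/2$ if $j$ acts, and $Z_j=0$ otherwise. Every demanded set has non-negative surplus, and the sets $S_j$ partition the independent set $B$. Summing the price increments gives

$$\alpha\,p_T(B)\le\sum_j2Z_j\,a_j(S_j)\le2\operatorname{opt}(M(Z)).\tag{5}$$

We claim that

$$\Pr[Z_j>y]\le\varepsilon\Pr[H_j>y]\qquad\text{for all }y\ge0.\tag{6}$$

Condition on $T-j=T_0$. For each $i$ with $a_{ij}>0$, let

$$E_i=\{\tau_j^{T_0}=i,\ X_i/(2a_{ij})>y\}\in\mathcal F_i^{T_0}.$$

These events are disjoint. If $E_i$ occurs and $j$ dominates $i$, then $H_j>y$. By the definition of the alarm time,

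$$\Pr[H_j>y]\ge\sum_i\Pr[E_i\text{ and }j\text{ dominates }i]\ge q\sum_i\Pr[E_i].$$

Feature $j$ is active with probability $\varepsilon q$, independently of $T-j$ and $Y$. So the conditional probability of $Z_j>y$ is $\varepsilon q\sum_i\Pr[E_i]$, which proves (6).

The coordinates of $Z$ may be dependent. Let $L$ be a non-negative vector with independent coordinates, independent of everything else, such that $\Pr[L_j>y]=\varepsilon\Pr[H_j>y]$ for all $y\ge0$. Using Lemma 1(b), then (6), and then Lemma 1(c), we get

$$\begin{aligned}
\mathbb E[\operatorname{opt}(M(Z))]&\le\mathbb E[\operatorname{opt}(M(L))]+\sum_j\mathbb E[\operatorname{gain}(Z_ja_j\mid M(L_{-j}))]\\
&\le\mathbb E[\operatorname{opt}(M(L))]+\sum_j\mathbb E[\operatorname{gain}(L_ja_j\mid M(L_{-j}))]\\
&\le2\,\mathbb E[\operatorname{opt}(M(L))].
\end{aligned}\tag{7}$$

Next write $\operatorname{opt}(M(L))=\operatorname{ov}(M(L),M(H))+\operatorname{gain}(M(L)\mid M(H))$. The vector $L$ can be obtained by zeroing coordinates of an independent copy of $H$, so the overlap has expectation at most $\Delta$. By Lemma 1(b) and (c), the gain has expectation at most

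$$\sum_j\mathbb E[\operatorname{gain}(L_ja_j\mid M(H_{-j}))]=\varepsilon\sum_j\mathbb E[\operatorname{gain}(H_ja_j\mid M(H_{-j}))]\le\varepsilon\,\mathrm{OPT}.$$

Together with (5) and (7), this gives $\mathbb E[p_T(B)]\le(4/\alpha)(\varepsilon\,\mathrm{OPT}+\Delta)$. ∎

We can now carry out the block argument. As in [10], it rests on the independence between the weight of a block and the prices used to bound its surplus.

**Proposition 3.** $\mathrm{RES}\ge\varepsilon q\,\big(\frac18\mathrm{OPT}-\mu/q-37\Delta\big)$.

*Proof.* Condition on $T$, and let $\phi$ be the surplus under $p_T$. For $j\in T$, let $B^{-j}$ be the final set that Reserve would produce if $\xi_j$ were set to zero.

Every other active feature $k$ computes its alarm time, its block, and $\hat Y_k$ from elements of $V_{T-k}$. None of these elements uses $j$. Hence $B^{-j}$ is determined by $\xi_{-j}$ and $Y_{-j}$, and so is the non-negative function

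$$\psi_j(y)=\phi\big(w_j^{T-j}(y),B^{-j}\big).$$

Suppose that $j$ acts. Until that moment the two runs coincide, so the set reserved so far is contained in $B^{-j}$. Moreover $\hat Y_j\ge Y_j\ge H_j$. Lemma 2(b) and then Lemma 2(a) give

$$H_j\,a_j(S_j)\ge\psi_j(H_j).$$

If $j$ is active but never acts, both sides are zero. The sets $S_j$ partition $B$ and $X\ge H_ja_j$, so

$$X(B)\ge\sum_{j\in T}\xi_j\,\psi_j(H_j).$$

Given $T$, the function $\psi_j$ and the variables $\xi_j$, $H_j$, $H'_j$ are mutually independent, and $\psi_j(0)=0$. By (3),

$$\begin{aligned}
\mathbb E[\xi_j\psi_j(H_j)\mid T]&=\varepsilon q\,\mathbb E[\psi_j(H'_j)\mid T]\\
&\ge\varepsilon q\,\mathbb E\big[(1-\xi_j)\,\phi\big(w_j^{T-j}(H'_j),B\big)\mid T\big].
\end{aligned}$$

The inequality holds because $B^{-j}=B$ whenever $\xi_j=0$.

Let $W''=\bigvee_{j\in T:\,\xi_j=0}w_j^{T-j}(H'_j)$. Sum over $j\in T$, apply Lemma 2(c), and average over $T$. This gives

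$$\frac{\mathrm{RES}}{\varepsilon q}\ge\mathbb E[\operatorname{opt}(W'')]-\mathbb E[\operatorname{loss}(B,W'')]-\alpha\,\mathbb E[p_T(U)].\tag{8}$$

We bound the three terms separately.

- We have $\mathbb E[p_T(U)]=\mathbb E[\operatorname{opt}(G)]\le\mathrm{OPT}$.
- We have $W''\le G$, and $G$ is independent of $B$ given $T$. Hence $\mathbb E[\operatorname{loss}(B,W'')]\le\mathbb E[p_T(B)]$.
- The vectors $w_j^{T-j}(H'_j)$ do not depend on the coins. So each coordinate of $W'$ is retained in $W''$ with probability at least $1-\varepsilon$ over the coins. Hence $\mathbb E[\operatorname{opt}(W'')]\ge(1-\varepsilon)\mathbb E[\operatorname{opt}(W')]\ge\mathbb E[\operatorname{opt}(W')]-\varepsilon\,\mathrm{OPT}$, where the last step uses $W'\le G$.

Substituting these bounds and Lemmas 4, 5, and 6 into (8) yields

$$\frac{\mathrm{RES}}{\varepsilon q}\ge\Big(\frac38-\frac18-33\varepsilon\Big)\mathrm{OPT}-\frac\mu q-37\Delta .$$

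The claim follows because $33\varepsilon=1/8$. ∎

*Proof of Theorem 1.* With $q=1/(8s)$ and $\varepsilon q=1/(2112\,s)$, Proposition 3 reads

$$\mathrm{OPT}\le16896\,s\cdot\mathrm{RES}+64\,s\,\mu+296\,\Delta .$$

Proposition 2 gives $296\,\Delta\le175232\cdot\mathrm{SAM}+\frac12\mathrm{OPT}$. Hence

$$\mathrm{OPT}\le33792\,s\cdot\mathrm{RES}+128\,s\,\mu+350464\cdot\mathrm{SAM}.$$

Run each procedure with probability proportional to its coefficient. The competitive ratio is at most the sum of the coefficients, which is $33920\,s+350464\le4\cdot10^5\,s$. ∎

## 4 Applications in Online Allocation

In a *factor model*, agent $i$ has value $X_i=Y_i+\sum_{k=1}^d b_{ik}Z_k$ per unit of service. The private terms $Y_i$ and the common factors $Z_k$ are independent and non-negative, with finite means, and the loadings $b_{ik}\ge0$ are known. The case $d=1$ with unit loadings is the common base value model [6].

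Here the column sparsity can be $n$, while the row sparsity is at most $d+1$. Both polymatroid markets discussed in [10] have natural versions of this kind.

- **Position Auctions.** The feasible vectors of expected clicks form a polymatroid. The advertisers' values per click depend on shared, unobserved properties of the audience.
- **Spatial Markets.** The amounts deliverable from one source through a capacitated network form a polymatroid. The buyers' values depend on market-wide demand shocks.

Theorem 2 gives the following guarantee for such settings.

**Theorem 3.** *Under any polymatroid constraint and a factor model with $d$ common factors, an online allocation rule obtains an $\Omega(1/(d+1))$ fraction of the optimal expected welfare. The same holds with any number of common factors if each agent has at most $d$ non-zero loadings.*

This theorem concerns allocation when values are observed on arrival. Reserve is not a posted-price rule, and we leave open whether a truthful online mechanism, or a polynomial-time algorithm, can achieve the same ratio.

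## Appendix A: Proof of Proposition 1

Write $s=s_{\rm col}$, and let $U=C_1\cup\dots\cup C_n$. Put each $i\in[n]$ into a set $Q$ independently with probability $1/s$. A feature is *private* to $i\in Q$ if $i$ is the only member of $Q$ that uses it.

For $i\in Q$, let $Z_i$ be the value of $F_i$ after all features not private to $i$ are set to zero. For $i\notin Q$, let $Z_i=0$. Then $Z_i\le X_i$, and given $Q$ the variable $Z_i$ is independent of $(X_k)_{k\in Q-i}$.

Condition on $Q$. Let $Z'$ be an independent copy of $Z$, and use the price function of $G=\sum_iZ'_i\mathbf 1_{C_i}$ with $\alpha=1/2$. The algorithm rejects all blocks outside $Q$. For $i\in Q$, it accepts the set demanded by $X_i\mathbf 1_{C_i}$ at the previously accepted set $B_{i-1}$. If $B$ is the final set, the value obtained is

$$\tfrac12\,p(B)+\sum_{i\in Q}\phi(X_i\mathbf 1_{C_i},B_{i-1}).$$

The set $B_{i-1}$ is independent of $Z_i$ and of $Z'_i$. By monotonicity and Lemma 2(a),

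$$\mathbb E[\phi(X_i\mathbf 1_{C_i},B_{i-1})]\ge\mathbb E[\phi(Z_i\mathbf 1_{C_i},B_{i-1})]=\mathbb E[\phi(Z'_i\mathbf 1_{C_i},B_{i-1})]\ge\mathbb E[\phi(Z'_i\mathbf 1_{C_i},B)].$$

Since $G$ is independent of $B$, Lemma 2(c) shows that the right-hand sides sum to at least $\frac12(p(U)-\mathbb E[p(B)])$. The expected value of the algorithm given $Q$ is therefore at least

$$\tfrac12\,p(U)=\tfrac12\,\mathbb E\Big[\operatorname{opt}\Big(\sum_iZ_i\mathbf 1_{C_i}\Big)\ \Big|\ Q\Big].$$

Finally, fix $Y$ and choose $b^i\in K_i$ with $X_i=b^i\cdot Y$. A feature used by $i$ is private to $i$ with probability at least $\frac1s(1-\frac1s)^{s-1}\ge\frac1{es}$. Since $Z_i$ is at least the sum of $b^i_jY_j$ over the features $j$ private to $i$, we get $\mathbb E_Q[Z_i]\ge X_i/(es)$. By the convexity of $\operatorname{opt}$,

$$\mathbb E\Big[\operatorname{opt}\Big(\sum_iZ_i\mathbf 1_{C_i}\Big)\Big]\ge\frac{\mathrm{OPT}}{es},$$

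so the algorithm is $2es$-competitive. ∎
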